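\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On Finite Enhancements that Shift\\ the Critical Value of the Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a modification of the contact process in a bounded region can change its critical values. We construct a connected graph of bounded degree and linear growth on which the addition of one edge lowers the thresholds for both global and local survival, by an arbitrarily large factor. This disproves a conjecture of Pemantle and Stacey. We also show that on $\Z^d$ with $d\geq2$, and on three half-lines glued at a point, there are environments with only two recovery rates in which changing the rate of a single site changes the critical value. On the half-line, by an argument of Andjel and Rolla, no finite change can turn extinction into survival. The case of $\Z$ remains open.
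\end{abstract}

\noindent\emph{MSC:} 60K35, 82B43. \quad \emph{Keywords:} contact process, enhancements, critical value.

\section{Introduction}

This paper is about contact processes that are modified in a bounded region. Let $G=(V,E)$ be an infinite connected graph of bounded degree. An \emph{environment} is a family $\bd=(\delta_x)_{x\in V}$ of numbers in $(0,1]$. An infected site $x$ recovers at rate $\delta_x$ and infects each of its neighbors at rate $\lambda$. When no environment is mentioned, all recovery rates equal $1$. The basic theory can be found in~\cite{Liggett99}.

Start with a single infected site. The process \emph{survives} if, with positive probability, there are infected sites at all times, and it \emph{dies out} otherwise. It \emph{survives locally} if, with positive probability, some site is infected at arbitrarily large times. These notions do not depend on the starting site. The two critical values are
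\[
\lambda_1:=\inf\{\lambda:\text{the process survives}\}
\ \leq\
\lambda_2:=\inf\{\lambda:\text{the process survives locally}\}.
\]

In Bernoulli percolation, changing finitely many edges has no effect on the existence of an infinite cluster. For the contact process the corresponding question is not trivial, because a modified site is a whole line in space-time and an infection path may use it infinitely often. On the other hand, a finite set of sites can only hold the infection for a finite time, so one expects such a modification to be harmless. Pemantle and Stacey~\cite{PemantleStacey01} conjectured that the critical values of a connected graph are not affected by the addition or removal of finitely many edges. Sparse and low-dimensional modifications of the process on $\Z^d$ were studied in~\cite{MSS94,NewmanWu97}.

The following two results support this expectation. They are due to Jung~\cite{Jung05} and to Andjel and Rolla~\cite{AndjelRolla}, respectively.

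\begin{theorem}
If $G$ is vertex-transitive and $G'$ is a connected graph obtained from it by adding or removing finitely many edges, then $\lambda_1(G')=\lambda_1(G)$.
\end{theorem}

\begin{theorem}
\label{thm:halfline}
The critical contact process on $\Z_+$ still dies out after the rates of finitely many sites are replaced by arbitrary positive finite values.
\end{theorem}

The proof of Theorem~\ref{thm:halfline} uses criticality only through the fact that the unmodified process dies out. So it shows that on the half-line, whatever the environment, a finite change never turns extinction into survival. Andjel and Rolla ask whether Theorem~\ref{thm:halfline} holds on $\Z$, in analogy with a theorem of Zhang~\cite{Zhang94} for planar percolation. The other two problems in their list have since been addressed in~\cite{Heeszel25,Terra25}.

We show that the general principle behind these statements is false, even away from criticality. Write $G+e$ for the graph $G$ with an edge $e$ added between two of its sites.

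\begin{theorem}
\label{thm:edge}
Let $\varepsilon\in(0,1)$. For every sufficiently small $\lambda>0$ there are a connected graph $G$ of bounded degree and an edge $e$ such that
\begin{enumerate}[$(i)$]
\item the contact process on $G$ with infection rate $\lambda$ dies out;
\item the contact process on $G+e$ with infection rate $\lambda^{2-\varepsilon}$ survives locally.
\end{enumerate}
The graph $G$ has one end and linear volume growth.
\end{theorem}

In particular, the conjecture of Pemantle and Stacey fails for both critical values:

\begin{corollary}
For every $M<\infty$ there are a connected graph $G$ of bounded degree and an edge $e$ such that
\[
0<\lambda_1(G+e)\leq\lambda_2(G+e)\leq\frac{\lambda_1(G)}{M}\leq\frac{\lambda_2(G)}{M}.
\]
\end{corollary}

The same phenomenon occurs on the most standard graphs if we allow two recovery rates. The \emph{tripod} is the graph made of three copies of $\Z_+$ with their origins identified.

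\begin{theorem}
\label{thm:env}
Let $G$ be the tripod or $\Z^d$ with $d\geq2$. For every sufficiently small $\lambda>0$ there are $\delta\in(0,1)$ and two environments $\bd$ and $\bd'$, with values in $\{\delta,1\}$ and equal outside a finite set, such that
\begin{enumerate}[$(i)$]
\item in $\bd$, the contact process with infection rate $2\lambda$ dies out;
\item in $\bd'$, the contact process with infection rate $\lambda$ survives locally.
\end{enumerate}
\end{theorem}

Passing from $\bd$ to $\bd'$ one site at a time, we get the following.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:env} and let $i\in\{1,2\}$. There are two environments with values in a set $\{\delta,1\}$ that differ at exactly one site and have different values of $\lambda_i$.
\end{corollary}

\begin{remark}
In both environments of Theorem~\ref{thm:env} on $\Z^d$, the sites with recovery rate $\delta$ lie on three coordinate half-axes, so they have density zero.
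\end{remark}

\begin{remark}
Consider $r$ half-lines glued at a point, with an arbitrary environment. For $r=1$ a finite change cannot move $\lambda_1$, and for $r=3$ it can. We do not settle the case $r=2$, nor the question of Andjel and Rolla about the homogeneous critical process on $\Z$. Remark~\ref{rmk:tworays} explains why our construction needs a third ray.
\end{remark}

We describe the mechanism for Theorem~\ref{thm:edge}. The graph contains a sequence of finite \emph{traps}, which hold the infection for a long time. The $k$-th trap is joined to the neighborhood of the origin by a subcritical corridor of length $\ell_k$, where $\ell_k$ grows geometrically with ratio close to $1$. The infection crosses this corridor at a rate of about $\lambda^{\ell_k}$, and the trap holds it for a time slightly shorter than $\lambda^{-2\ell_k}$.

To pass from one trap to another, the infection must cross two corridors in one go. The lifetimes are too short for this, and the process dies out. Now add an edge joining the first trap to the origin. That trap is then only one corridor away from the second, so the two sustain each other. Together they keep the origin infected often enough to reach the third trap, which again costs only one corridor, and so on. The finite modification thus starts a cascade that removes a factor $2$ from an exponent at every scale.

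The picture of traps that merge when they can reach each other is close to the cumulative merging of M\'enard and Singh~\cite{MenardSingh16}. Two difficulties are specific to our problem. First, the lifetimes must be known to leading exponential order, from above and from below. We obtain this by using traps that are extremely supercritical. Second, a trap reinfects itself through its surroundings a huge number of times, so a direct first-moment bound diverges. We absorb these returns into the lifetime and count only the passages between different traps.

The paper proceeds as follows. Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:extinction} and~\ref{sec:survival} give general criteria for extinction and for local survival, and are independent of each other. Section~\ref{sec:edge} applies them to prove Theorem~\ref{thm:edge}, and Section~\ref{sec:env} to prove Theorem~\ref{thm:env}. Section~\ref{sec:open} lists some open problems.

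\section{Terminology and notation}
\label{sec:notation}

Configurations are finite subsets of $V$. We always take $\lambda\leq1$. The graph distance is denoted by $\dist$.

We use the usual graphical construction. Each site $x$ carries a Poisson process of \emph{recovery marks} of rate $\delta_x$, and each ordered pair of neighbors carries a Poisson process of \emph{arrows} of rate $\lambda$. An \emph{open path} moves forward in time, jumps only along arrows, and avoids recovery marks. The configuration $\xi_t$ is the set of sites reached at time $t$ by open paths from $\xi_0\times\{0\}$. The process \emph{restricted} to $S\subseteq V$ uses only the open paths that stay in $S$, so it is contained in the unrestricted one. A set $H$ is \emph{occupied} at time $t$ if $\xi_t\cap H\neq\emptyset$.

We write $\cL$ for the generator of the process under consideration. Since the degrees are bounded, $\E|\xi_t|$ grows at most exponentially. Hence Dynkin's formula applies to every function bounded by a multiple of $1+|\xi|$.

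A \emph{route} of length $n$ is a sequence of sites $x_0,\dots,x_n$ in which consecutive sites are neighbors. Its \emph{weight} is
\[
\prod_{i=0}^{n-1}\frac{\lambda}{\lambda+\delta_{x_i}}.
\]

\begin{lemma}
\label{lemma:route}
\leavevmode
\begin{enumerate}[$(i)$]
\item If the first site of a route of length $n$ and weight $w$ is infected at time $0$, then its last site is infected at some time in $[0,2n/\lambda]$ with probability at least $w/2$.
\item Let $S$ be a connected set of $k$ sites, one of which is infected at time $0$. If $k$ is large enough, depending only on $\lambda$, then $S\subseteq\xi_1$ with probability at least $e^{-k^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, upon arriving at $x_i$ wait for the first of two events: an arrow to $x_{i+1}$, or a recovery mark at $x_i$. With probability $w$ the arrow comes first every time. Given this, the total waiting time has mean at most $n/\lambda$, and we apply Markov's inequality.

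For $(ii)$, order $S$ starting from the infected site, so that every other site has an earlier neighbor. Cut $[0,1]$ into $k$ equal intervals. Require that $S$ has no recovery marks in $[0,1]$, and that for $i\geq2$ the $i$-th site receives an arrow from an earlier neighbor during the $i$-th interval. This has probability at least $e^{-k}(1-e^{-\lambda/k})^{k}$.
\end{proof}

\section{Extinction when the traps are far apart}
\label{sec:extinction}

In this section we give a sufficient condition for the process to die out.

\emph{Notation.} The traps $H_k$ are countably many non-empty finite sets at mutual distances $d_{jk}=\dist(H_j,H_k)\geq2$. Let $U$ be the complement of their union. We assume that every $x\in U$ has $\delta_x=1$ and degree at most $b$, and that
\[
\beta:=2\lambda b\leq1 .
\]
Let $\partial_k$ be the number of edges between $H_k$ and $U$, and set
\begin{equation}
\label{eq:Tbar}
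\overline T_k:=2\cdot3^{4\lambda\partial_k}\prod_{x\in H_k}\frac{2+\lambda\deg x}{\delta_x}.
\end{equation}

The first lemma bounds the lifetime of one trap, including all reinfections through $U$.

\begin{lemma}
\label{lemma:onetrap}
Let $(\zeta_t)_t$ be the process restricted to $H_k\cup U$ and started from $H_k$, and let $\tau$ be its extinction time. Then $\E\tau\leq\overline T_k$. Moreover, for $j\neq k$, the expected number of arrows that point from a site infected in $\zeta$ into $H_j$ is at most $\partial_k\,\beta^{d_{jk}}\,\overline T_k$.
\end{lemma}

\begin{proof}
Let $\pi_x=\delta_x/(2+\lambda\deg x)$ and $\Pi(A)=\prod_{x\in A}\pi_x\in(0,1]$. Fix a non-empty configuration $A$ and $x\in A$. The recovery of $x$ contributes
\[
\delta_x(\pi_x^{-1}-1)\,\Pi(A)\geq(1+\lambda\deg x)\,\Pi(A)
\]
to $\cL\Pi(A)$. The infections sent by $x$ have total rate at most $\lambda\deg x$, and each decreases $\Pi$ by at most $\Pi(A)$. Hence $\cL\Pi(A)\geq\Pi(A)$, and Dynkin's formula gives
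\begin{equation}
\label{eq:Pi}
\E\int_0^\tau\Pi(\zeta_s)\,\dd s\leq1 .
\end{equation}

Let $Y(A)=|A\cap U|$. Since $\lambda b\leq\frac12$, we have $\cL Y\leq\lambda\partial_k-\frac12Y$. As $Y(\zeta_0)=0$, for every $t$ we get
\[
\E\int_0^{\tau\wedge t}Y(\zeta_s)\,\dd s\leq2\lambda\partial_k\,\E[\tau\wedge t].
\]
So the expected time before $\tau\wedge t$ spent in $\{Y>4\lambda\partial_k\}$ is at most $\frac12\E[\tau\wedge t]$. On the other hand, $\pi_x\geq\frac13$ for $x\in U$, so $\Pi\geq2/\overline T_k$ on $\{Y\leq4\lambda\partial_k\}$. By~\eqref{eq:Pi}, the expected time before $\tau$ spent in this set is at most $\frac12\overline T_k$. Adding the two bounds gives $\E[\tau\wedge t]\leq\overline T_k$, and we let $t\to\infty$.

Now fix $j\neq k$ and let
\[
Z(A)=\sum_{x\in A\cap U}\beta^{\dist(x,H_j)}.
\]
Moving to a neighbor multiplies $\beta^{\dist(\cdot,H_j)}$ by at most $\beta^{-1}$, and $\lambda b\beta^{-1}=\frac12$. The sites of $U$ adjacent to $H_k$ are at distance at least $d_{jk}-1$ from $H_j$. Therefore
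\[
\cL Z\leq\lambda\partial_k\beta^{d_{jk}-1}-\tfrac12Z,
\qquad\text{whence}\qquad
\tfrac12\,\E\int_0^\tau Z(\zeta_s)\,\dd s\leq\lambda\partial_k\beta^{d_{jk}-1}\,\overline T_k .
\]
Arrows from $\zeta_s$ into $H_j$ start at sites of $U$ adjacent to $H_j$. Their total rate is thus at most $\lambda b\beta^{-1}Z(\zeta_s)=\frac12Z(\zeta_s)$. Since $\lambda\leq\beta$, the second claim follows.
\end{proof}

\begin{proposition}
\label{prop:extinction}
Suppose that, for every $k$,
\begin{equation}
\label{eq:schur}
\sum_{j\neq k}\partial_k\,\beta^{d_{jk}}\sqrt{\overline T_j\,\overline T_k}\ \leq\ \frac12 .
\end{equation}
Then the process dies out.
\end{proposition}

\begin{proof}
For a trap $H_k$ and a time $s$, let $(\zeta^{k,s}_t)_{t\geq s}$ be the process restricted to $H_k\cup U$ and started from $H_k$ at time $s$. Say that $(j,s')$ is a \emph{child} of $(k,s)$ if $j\neq k$ and at time $s'>s$ an arrow points from a site of $\zeta^{k,s}_{s'}$ into $H_j$. Let $M_{kj}$ be the expected number of children of $(k,0)$ with first coordinate $j$. By Lemma~\ref{lemma:onetrap} and~\eqref{eq:schur},
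\begin{equation}
\label{eq:contraction}
\sum_jM_{kj}\sqrt{\overline T_j}\leq\tfrac12\sqrt{\overline T_k}.
\end{equation}

Fix $k$ and consider the family tree of $(k,0)$. The birth times of the children are stopping times, and the descendants of $(j,s')$ depend only on the graphical construction after time $s'$. By the strong Markov property and induction, the expected number of individuals in generation $n$ with first coordinate $j$ is $(M^n)_{kj}$. Since $\overline T_j\geq1$, it follows from~\eqref{eq:contraction} that generation $n$ has expected size at most $2^{-n}\sqrt{\overline T_k}$. So the tree is a.s.\ finite. By Lemma~\ref{lemma:onetrap}, the process $\zeta^{j,s}$ attached to each of its individuals dies out a.s.

Finally, take an open path from $H_k\times\{0\}$. Cut it each time it enters a trap different from the last trap it visited. Each cut happens at the birth of a child, and each piece lies in the process attached to the corresponding individual. So the process started from $H_k$ is contained in a finite union of processes that die out.
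\end{proof}

\section{Survival through a cascade of traps}
\label{sec:survival}

In this section we give a sufficient condition for local survival. Roughly, each trap must be close enough to some earlier trap that the passage between the two is likely to occur within the lifetime of the preceding trap.

\emph{Notation.} The traps are finite sets $H_k$ indexed by $k\geq k_0$, and $T_k$ are positive numbers. We say that $A\subseteq H_k$ \emph{lasts} if the process restricted to $H_k$ and started from $A$ is non-empty at time $T_k$. We write $O_j(t)$ for the Lebesgue measure of the set of times in $[0,t]$ at which $H_j$ is occupied.

\begin{proposition}
\label{prop:survival}
For each $\lambda\in(0,1]$, the following holds if $k_0$ is large enough. Suppose that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} for every $k\geq k_0$, each single site of $H_k$ lasts with probability at least $\frac34$;
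\end{enumerate}
and that, for every $k>k_0$,
\begin{enumerate}[label=\textup{(S\arabic*)},start=2]
\item\label{S2} $H_k$ is connected, $|H_k|\geq k$, and each connected set of $k$ sites of $H_k$ lasts with probability at least $1-2^{-k}$;
\item\label{S3} there is $p(k)\in\{k_0,\dots,k-1\}$ such that from every site of $H_k$ there is a route to $H_{p(k)}$, and from every site of $H_{p(k)}$ there is a route to $H_k$, of length at most $e^k$ and weight at least $e^{k^3}/T_{k-1}$;
\item\label{S4} $T_k\geq e^{k^3}\,T_{k-1}$.
\end{enumerate}
Then the process survives locally.
\end{proposition}

\begin{proof}
Say that $H_k$ is \emph{primed} if it contains a connected set of $k$ infected sites. For $k>k_0$, let
\[
r_k=\frac{2e^k}{\lambda}+1,\qquad a_k=\frac{e^{k^3-k^2}}{2T_{k-1}},\qquad n_k=\Big\lfloor\frac{32^{-k}\,T_{k-1}}{r_k}\Big\rfloor .
\]
By~\ref{S3} and Lemma~\ref{lemma:route}, we have two facts.
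\begin{itemize}
\item If $H_k$ is occupied, then $H_{p(k)}$ is occupied within time $r_k$ with probability at least $a_k$.
\item If $H_{p(k)}$ is occupied, then $H_k$ is primed within time $r_k$ with probability at least $a_k$.
\end{itemize}
Weights are at most $1$, so~\ref{S3} gives $T_{k-1}\geq e^{k^3}$. Hence, for $k_0$ large, $r_k\leq T_{k-1}$ and $a_kn_k\geq k$. In particular,
\begin{equation}
\label{eq:trials}
(1-a_k)^{n_k}\leq2^{-k}.
\end{equation}

Let $\rho_k=32^{k_0-k}$ and $\theta_k=\frac34-\sum_{h=k_0+1}^{k}2^{2-h}$, so that $\theta_k\geq\frac12$. We prove by induction on $k\geq k_0$ that, for all $i,j\in\{k_0,\dots,k\}$ and every initial configuration that meets $H_i$,
\begin{equation}
\label{eq:induction}
\Pb\big(O_j(2T_k)\geq\rho_kT_k\big)\geq\theta_k .
\end{equation}
For $k=k_0$ this follows from~\ref{S1}. Let $k>k_0$, assume~\eqref{eq:induction} for $k-1$, and fix $j\in\{k_0,\dots,k\}$.

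\smallskip
\emph{Step 1: the last trap sustains the others.} We claim that, for every initial configuration,
\begin{equation}
\label{eq:step1}
\Pb\big(H_k\text{ is occupied throughout }[0,T_k]\text{ and }O_j(T_k)<\rho_kT_k\big)\leq2^{-k}.
\end{equation}
This is trivial for $j=k$, so let $j<k$. Take $n=\lfloor T_k/(3T_{k-1})\rfloor$ consecutive periods of length $3T_{k-1}$ in $[0,T_k]$. Call a period \emph{good} if $H_k$ is unoccupied at some time in it, or if $H_j$ is occupied for a total time of at least $\rho_{k-1}T_{k-1}$ in it.

Consider a period that starts at time $s$, and condition on the past up to $s$. Let $\sigma$ be the first time in $[s,\infty)$ at which $H_k$ is unoccupied or $H_{p(k)}$ is occupied. Apply the first fact above at the times $s,s+r_k,s+2r_k,\dots$. By~\eqref{eq:trials}, we have $\sigma\leq s+T_{k-1}$ with probability at least $\frac12$. If $H_k$ is unoccupied at that time, the period is good. Otherwise $H_{p(k)}$ is occupied, and the induction hypothesis applied at time $\sigma$ makes the period good with probability at least $\frac12$. So each period is good with conditional probability at least $\frac14$, given the past.

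The number of good periods therefore dominates a binomial variable with parameters $n$ and $\frac14$. By Hoeffding's inequality and~\ref{S4}, it is smaller than $n/8$ with probability at most $e^{-n/32}\leq2^{-k}$. If there are at least $n/8$ good periods and $H_k$ is occupied throughout $[0,T_k]$, then
\[
O_j(T_k)\geq\frac n8\,\rho_{k-1}T_{k-1}\geq\frac{\rho_{k-1}T_k}{32}=\rho_kT_k ,
\]
because $n\geq T_k/(4T_{k-1})$. This proves~\eqref{eq:step1}.

\smallskip
\emph{Step 2: the other traps reach the last one.} If $i=k$, then~\ref{S1} and~\eqref{eq:step1} show that the probability in~\eqref{eq:induction} is at least $\frac34-2^{-k}\geq\theta_k$.

Suppose now that $i<k$. Let $S_1$ be the first time at which $H_{p(k)}$ is occupied, and let $S_{h+1}$ be the first such time in $[S_h+r_k,\infty)$. The intervals $[S_h,S_h+r_k)$ cover all the times at which $H_{p(k)}$ is occupied. By the induction hypothesis, $O_{p(k)}(2T_{k-1})\geq32^{-k}T_{k-1}$ with probability at least $\theta_{k-1}$, and on this event $S_{n_k}\leq2T_{k-1}$.

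By the second fact above, the strong Markov property and~\eqref{eq:trials}, the probability that $S_{n_k}<\infty$ and $H_k$ is not primed by time $S_{n_k}+r_k$ is at most $2^{-k}$. So $H_k$ is primed by time $2T_{k-1}+r_k\leq T_k$ with probability at least $\theta_{k-1}-2^{-k}$. At the first time it is primed we apply~\ref{S2} and~\eqref{eq:step1}. The probability in~\eqref{eq:induction} is then at least $\theta_{k-1}-3\cdot2^{-k}\geq\theta_k$, and the induction is complete.

\smallskip
By~\ref{S4}, $\rho_kT_k\to\infty$. Taking $i=j=k_0$ in~\eqref{eq:induction} and letting $k\to\infty$, we see that with probability at least $\frac12$ the finite set $H_{k_0}$ is occupied for an infinite total time. Hence the process survives locally.
\end{proof}

\section{Lowering the critical values with one edge}
\label{sec:edge}

In this section we prove Theorem~\ref{thm:edge}. All recovery rates equal $1$, and the traps are expanders of large degree.

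We use the following consequence of a theorem of Bollob\'as~\cite{Bollobas88} on random regular graphs. If $\Delta$ is large enough, then for all sufficiently large even $N$ there is a $\Delta$-regular graph on $N$ sites in which
\begin{equation}
\label{eq:expander}
\text{every set $A$ of sites has at least }\tfrac\Delta4\min\{|A|,N-|A|\}\text{ edges to its complement.}
\end{equation}
Such a graph is connected. The next lemma is the familiar comparison with a birth and death chain, as in~\cite{GMT05}.

\begin{lemma}
\label{lemma:expander}
Consider the contact process with infection rate $\lambda$ on a graph satisfying~\eqref{eq:expander}. Let $\eta\in(0,1)$, $R=\lambda\Delta\eta/4$ and $n_*=\lfloor(1-\eta)N\rfloor$, and suppose that $R\geq1$. Started from $n\leq n_*$ sites, the process dies by time $T$ with probability at most $R^{-n}+TNR^{1-n_*}$.
\end{lemma}

\begin{proof}
Let $F(A)=R^{-\min\{|A|,n_*\}}$. If $0<|A|<n_*$, then $N-|A|\geq\eta|A|$. So new infections occur at rate at least $R|A|$, while recoveries occur at rate $|A|$, and
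\[
\cL F(A)\leq F(A)\big[\,|A|(R-1)+R|A|(R^{-1}-1)\,\big]=0 .
\]
If $|A|=n_*$, then $\cL F(A)\leq NR^{1-n_*}$. In all other cases $\cL F(A)=0$. Since $F(\emptyset)=1$, we get $\Pb(\xi_T=\emptyset)\leq\E F(\xi_T)\leq R^{-n}+TNR^{1-n_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
\emph{Parameters.} Let $\eta=\varepsilon/20$, and let $\lambda$ be so small that $6\lambda\leq\lambda^{1-\eta/2}$. Write $m=\log(1/\lambda)$ and $\lambda'=\lambda^{2-\varepsilon}$. Choose $\Delta$ so large that graphs satisfying~\eqref{eq:expander} exist, and that
\[
R:=\lambda'\Delta\eta/4\geq\Delta^{1-\eta}\geq5,\qquad\log\Delta\geq4m/\eta .
\]
Let $\ell_k=\lfloor(1+\eta)^k\rfloor$, and let $N_k$ be the smallest even integer such that
\[
N_k\log\Delta\geq2(1-\eta)\,m\,\ell_k .
\]
Then $N_k\leq\eta\ell_k$ for large $k$. The index $k_0$ is chosen last and is large. The constant $C$ and the terms $O(1)$ may depend on $\varepsilon$, $\lambda$ and $\Delta$, but not on $j$, $k$ or $k_0$.

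\smallskip
\emph{The graph.} Start from $\Z_+$. For each $k\geq k_0$, take a $\Delta$-regular graph $H_k$ on $N_k$ sites satisfying~\eqref{eq:expander}. Join one of its sites to the site $\lfloor\eta\ell_k\rfloor$ of $\Z_+$ by a new path of length $\ell_k$. For $k_0$ large, these attachment sites are distinct and positive. This defines $G$. The edge $e$ joins the origin of $\Z_+$ to a site of $H_{k_0}$.

The graph $G$ is connected and has one end. Its degrees are at most $\Delta+1$, and at most $3$ outside the traps. The ball of radius $r\geq1$ around the origin meets only the branches with $\lfloor\eta\ell_k\rfloor\leq r$. Since $\ell_k$ grows geometrically, this ball has at most $Cr$ sites.

\smallskip
\emph{Extinction on $G$ at rate $\lambda$.} We apply Proposition~\ref{prop:extinction} with $b=3$. Here $\partial_k=1$, $d_{jk}\geq\ell_j+\ell_k$ and $\beta=6\lambda\leq e^{-(1-\eta/2)m}$. Since $2+\lambda(\Delta+1)\leq\Delta$, formula~\eqref{eq:Tbar} gives
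\[
\overline T_k\leq6\,\Delta^{N_k}\leq Ce^{2(1-\eta)m\ell_k}.
\]
Therefore
\[
\partial_k\,\beta^{d_{jk}}\sqrt{\overline T_j\,\overline T_k}\leq Ce^{-\frac\eta2m(\ell_j+\ell_k)},
\]
and~\eqref{eq:schur} holds for $k_0$ large. This proves $(i)$.

\smallskip
\emph{Survival on $G+e$ at rate $\lambda'$.} We apply Proposition~\ref{prop:survival} with
\[
T_k=\Delta^{(1-3\eta)N_k},\qquad p(k)=k_0 .
\]
Let $n_*=\lfloor(1-\eta)N_k\rfloor$. Since $R\geq\Delta^{1-\eta}$ and $(1-\eta)^2\geq1-2\eta$, for $k\geq k_0$ we have $n_*\geq k$ and
\[
T_kN_kR^{1-n_*}\leq N_kR^2\Delta^{-\eta N_k}\leq5^{-k}.
\]
By Lemma~\ref{lemma:expander}, a set of $n\leq k$ sites of $H_k$ fails to last with probability at most $5^{-n}+5^{-k}$. This gives~\ref{S1} and~\ref{S2}. Condition~\ref{S4} holds because $N_k-N_{k-1}$ grows exponentially in $k$.

It remains to check~\ref{S3}. Using $e$, every site of $H_k$ is joined to $H_{k_0}$, and every site of $H_{k_0}$ to $H_k$, by a route of length at most
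\[
N_k+\ell_k+\eta\ell_k+1\leq(1+3\eta)\ell_k\leq e^k .
\]
Each step contributes a factor of at least $\lambda'/2\geq e^{-(2-\varepsilon+\eta)m}$ to the weight $w$ of the route. So
\[
\log(1/w)\leq(1+3\eta)(2-\varepsilon+\eta)\,m\ell_k\leq(2-\varepsilon+7\eta)\,m\ell_k=(2-13\eta)\,m\ell_k .
\]
On the other hand,
\[
\log T_{k-1}\geq2(1-3\eta)(1-\eta)\,m\ell_{k-1}\geq(2-10\eta)\,m\ell_k-O(1).
\]
Hence $\log(wT_{k-1})\geq3\eta m\ell_k-O(1)\geq k^3$ for all $k>k_0$. This proves $(ii)$.
\end{proof}

\section{Two recovery rates on the tripod and on $\Z^d$}
\label{sec:env}

In this section we prove Theorem~\ref{thm:env}. The traps are now intervals with a small recovery rate.

We first need a lower bound on their lifetime with the correct leading exponent. Its proof adapts the argument for Lipschitz percolation in~\cite{DDGHS10}.

\begin{lemma}
\label{lemma:interval}
Fix $\lambda\in(0,1]$ and $\eta\in(0,1)$. If $\delta$ is small enough, the following holds for all $N\geq n\geq1$ and $T\geq0$. The contact process on $\{1,\dots,N\}$ with infection rate $\lambda$ and recovery rate $\delta$, started from an interval of $n$ sites, dies by time $T$ with probability at most
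\[
\delta^{(1-\eta)n}+(T+1)\,\delta^{(1-\eta)N}.
\]
\end{lemma}

\begin{proof}
Use the graphical construction on all of $\Z$. Let $h=\lambda^{-1}\log(1/\delta)\geq1$ and $I=\lceil T/h\rceil$. A \emph{cell} is a pair $(x,i)\in\Z\times\{0,\dots,I\}$, with \emph{column} $x$ and \emph{row} $i$. The cell is \emph{open} if
\begin{itemize}
\item $x$ has no recovery marks during $[(i-1)h,(i+1)h]$, and
\item $x$ sends an arrow to each of its two neighbors during $[ih,(i+1)h]$.
\end{itemize}
It is \emph{closed} otherwise, which has probability at most $q:=2\delta h+2\delta$. The columns are independent. Within one column, the cells whose rows have the same parity are independent.

Let $\{a,\dots,a+n-1\}$ be the initial interval. Suppose there is a function $f:\{0,\dots,I\}\to\{1,\dots,N\}$ such that $f(0)$ lies in this interval, $|f(i+1)-f(i)|\leq1$ for all $i<I$, and all the cells $(f(i),i)$ are open. By induction, $f(i)$ is infected at time $ih$ for every $i$. So the process is alive at time $T$.

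To find $f$, call a sequence of distinct cells \emph{admissible} if each of its steps has one of two forms:
\begin{itemize}
\item a \emph{right step} from $(x,i)$ to $(x+1,i)$, where $(x+1,i)$ is closed;
\item a \emph{diagonal step} from $(x,i)$ to $(x-1,i\pm1)$.
\end{itemize}
Its \emph{displacement} is its last column minus its first column. Let $\mathcal A$ be the set of cells reached by admissible sequences that start in column $0$ or at $(a-1,0)$, including the starting cells. By erasing loops, $\mathcal A$ is stable under both kinds of step.

Suppose that $\mathcal A$ contains no cell with $x\geq N$, and no cell $(x,0)$ with $x\geq a+n-1$. Define
\[
f(i)=1+\max\{x:(x,i)\in\mathcal A\}.
\]
Then $1\leq f\leq N$ and $a\leq f(0)\leq a+n-1$. The cell $(f(i),i)$ is open, since otherwise a right step would reach it. The diagonal steps give $f(i\pm1)\geq f(i)-1$. So $f$ has the required properties.

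Consequently, if the process dies by time $T$, there is an admissible sequence of one of the following kinds:
\begin{enumerate}[$(a)$]
\item it starts at $(a-1,0)$ and has displacement $n$;
\item it starts in column $0$ and has displacement $N$;
\item it ends at $(x,0)$ for some $x\geq n$ and has displacement $x$.
\end{enumerate}
In $(a)$ and $(b)$ we have stopped the sequence when it first attains the stated displacement.

We bound the probability that there is an admissible sequence with displacement $s\geq1$ and with a prescribed first cell, or a prescribed last cell. If it has $u\geq s$ right steps, then it has $u-s$ diagonal steps, so there are at most $9^u$ candidates. Each candidate requires $u$ distinct cells to be closed, and these lie in at least $s$ different columns. Keeping in each column the more numerous parity class of rows, we obtain at least $\max\{s,u/2\}$ independent cells. So, if $9\sqrt q\leq\frac12$, the probability is at most
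\[
\sum_{u\geq s}9^uq^{\max\{s,u/2\}}\leq q^s\sum_{u\leq2s}9^u+\sum_{u>2s}(9\sqrt q)^u\leq3\,(81q)^s .
\]
Summing over the three kinds, the probability of dying by time $T$ is at most
\[
9\,(81q)^n+3(T+2)(81q)^N\leq(729q)^n+(T+1)(729q)^N .
\]
Finally, $729q\leq\delta^{1-\eta}$ when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
If $G=\Z^d$, we view the tripod as the union of three coordinate half-axes. Distances between its sites are then the same in $\Z^d$ as in the tripod. Number the three rays $0,1,2$, and let $b\geq3$ be the maximal degree of $G$.

\smallskip
\emph{Parameters.} Let $\eta=10^{-3}$, and let $\lambda$ be so small that $4b\lambda\leq\lambda^{1-\eta}$. Write $m=\log(1/\lambda)$. Choose $\delta\leq\lambda$ so small that Lemma~\ref{lemma:interval} applies, and that
\[
\delta^{1-\eta}\leq\tfrac15,\qquad\delta^{-\eta}\geq27,\qquad\log(1/\delta)\geq m/\eta .
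\]
Set
\[
\ell_k=\big\lfloor(5/4)^k\big\rfloor,\qquad N_k=\Big\lceil\frac58\cdot\frac{m\,\ell_k}{\log(1/\delta)}\Big\rceil .
\]
Then $N_k\leq\eta\ell_k$ for large $k$, and $\ell_{k-3}=0.512\,\ell_k+O(1)$. As before, $k_0$ is chosen last, and the constants do not depend on $j$, $k$ or $k_0$.

\smallskip
\emph{The environments.} For $k>k_0$, let $H_k$ consist of the sites of ray number $k\bmod3$ at distances $\ell_k,\dots,\ell_k+N_k-1$ from the origin. Let $H_{k_0}$ consist of all the sites of the three rays within distance $\ell_{k_0}$ of the origin. The environment $\bd$ equals $\delta$ on $\bigcup_{k>k_0}H_k$ and $1$ elsewhere. The environment $\bd'$ equals $\delta$ on $\bigcup_{k\geq k_0}H_k$ and $1$ elsewhere. They differ only on the finite set $H_{k_0}$.

\smallskip
\emph{Extinction in $\bd$ at rate $2\lambda$.} We apply Proposition~\ref{prop:extinction} to the traps with $k>k_0$. Here $\beta=4b\lambda\leq e^{-(1-\eta)m}$ and $\partial_k\leq bN_k$. Formula~\eqref{eq:Tbar}, with $2\lambda$ in place of $\lambda$, gives
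\[
\overline T_k\leq2\cdot3^{2N_k}(3/\delta)^{N_k}\leq2\,\delta^{-(1+\eta)N_k}\leq Ce^{0.626\,m\ell_k}.
\]
If $H_j$ and $H_k$ lie on different rays, then $d_{jk}=\ell_j+\ell_k$. If they lie on the same ray and $j<k$, then $\ell_j\leq0.513\,\ell_k$, and
\[
d_{jk}\geq\ell_k-(1+\eta)\ell_j\geq0.321\,(\ell_j+\ell_k).
\]
In both cases $\beta^{d_{jk}}\leq e^{-0.32\,m(\ell_j+\ell_k)}$, so
\[
\partial_k\,\beta^{d_{jk}}\sqrt{\overline T_j\,\overline T_k}\leq C\,\ell_k\,e^{-0.007\,m(\ell_j+\ell_k)}.
\]
Hence~\eqref{eq:schur} holds for $k_0$ large. This proves $(i)$.

\smallskip
\emph{Survival in $\bd'$ at rate $\lambda$.} We apply Proposition~\ref{prop:survival} with
\[
T_k=\delta^{-(1-2\eta)N_k},\qquad p(k)=\max\{k-3,k_0\}.
\]
For $k\geq k_0$ we have $N_k\geq k$ and $(T_k+1)\delta^{(1-\eta)N_k}\leq2\delta^{\eta N_k}\leq5^{-k}$. By Lemma~\ref{lemma:interval}, for $k>k_0$ an interval of $n$ sites of $H_k$ fails to last with probability at most $5^{-n}+5^{-k}$. The same bound holds for $k=k_0$ and $n=1$, because every site of $H_{k_0}$ lies in an interval of $N_{k_0}$ sites contained in $H_{k_0}$. This gives~\ref{S1} and~\ref{S2}. Condition~\ref{S4} holds because $N_k-N_{k-1}$ grows exponentially.

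For~\ref{S3}, take the shortest routes along the tripod. They have length at most $3\ell_k\leq e^k$. Their only sites with recovery rate $1$ are those strictly between $H_{p(k)}$ and $H_k$, and there are at most $\ell_k-\ell_{k-3}$ of these. Such a site contributes a factor of at least $\lambda/2$ to the weight $w$. Every other site contributes at least $\frac12$, since $\delta\leq\lambda$. As $8\leq4b\leq\lambda^{-\eta}$, we get
\[
\log(1/w)\leq m(\ell_k-\ell_{k-3})+\ell_k\log8\leq0.489\,m\ell_k+O(1).
\]
On the other hand,
\[
\log T_{k-1}\geq(1-2\eta)\cdot\tfrac58\,m\ell_{k-1}=0.499\,m\ell_k-O(1).
\]
Hence $\log(wT_{k-1})\geq0.01\,m\ell_k-O(1)\geq k^3$ for all $k>k_0$. This proves $(ii)$.
\end{proof}

\begin{remark}
\label{rmk:tworays}
Suppose we place the traps cyclically on $r$ rays, at distances $\ell_k=\gamma^k$ from the origin and with lifetimes of about $\lambda^{-\alpha\ell_k}$. At the level of exponents, the hypotheses of Propositions~\ref{prop:survival} and~\ref{prop:extinction} read
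\[
\gamma(1-\gamma^{-r})<\alpha<2\,\frac{1-\gamma^{-r}}{1+\gamma^{-r}} .
\]
They are compatible if and only if $\gamma+\gamma^{1-r}<2$. For $r=3$ this holds with $\gamma=5/4$, which is the choice made above. For $r=2$ it holds for no $\gamma$.
\end{remark}

\section{Open problems}
\label{sec:open}

\begin{enumerate}
\item Does the homogeneous critical contact process on $\Z$ still die out after its rates are changed at finitely many sites? This is the question of~\cite{AndjelRolla}. Our examples rely on traps of unbounded size and give no information about it.
\item On $\Z$, with an arbitrary environment bounded away from zero, can a finite change move the critical value? Remark~\ref{rmk:tworays} suggests that it cannot.
\item Is the exponent $2$ in Theorem~\ref{thm:edge} optimal? That is, does $\lambda_1(G+e)\geq\lambda_1(G)^{2+o(1)}$ hold as $\lambda_1(G)\to0$, uniformly over connected graphs of bounded degree?
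\item Are there two trees of bounded degree, with constant rates, that differ in finitely many edges and have different critical values?
\end{enumerate}

\end{document}
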